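# A 0.785-approximation for envy-freeness up to a random good

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farhadi, Hajiaghayi, Latifian, Seddighin and Yami introduced envy-freeness up to a random good (EFR). They showed that additive valuations always admit a complete $(\sqrt3-1)\approx0.732$-EFR allocation. We improve the factor to $0.785$, for any number of agents and in polynomial time. The proof combines an auction over single goods and pairs with an extension of envy-cycle elimination that tolerates one valuable unallocated good per agent.

## 1. Introduction

There are $n$ agents and a set $M$ of $m$ indivisible goods. Agent $i$ has a nonnegative additive valuation $v_i$. An *allocation* is a tuple $(A_1,\dots,A_n)$ of disjoint bundles. It is *complete* if the bundles cover $M$. It is *$\alpha$-EFR* if, for all $i,j$ with $A_j\neq\emptyset$,

$$
v_i(A_i)\ \ge\ \alpha\cdot\frac1{|A_j|}\sum_{g\in A_j}v_i(A_j\setminus\{g\})
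\ =\ \alpha\,\frac{|A_j|-1}{|A_j|}\,v_i(A_j).
$$

Replacing the average by a maximum gives the stronger notion $\alpha$-EFX.

**Previous results.** Farhadi et al. [1] compute a complete $(\sqrt3-1)$-EFR allocation in polynomial time. This is the bound recorded in the survey [2], and to my knowledge it has not been improved.

Guarantees for EFX carry over to EFR, but the known ones are smaller: $0.618$ [3, 1] and, very recently, $1/\sqrt2\approx0.707$ by Vishwa Prakash HV [4]. Results that allow two or more goods to be removed, such as $3/4$-EF2X [5] (see also [6]), do not imply an EFR guarantee. Those notions place no restriction on bundles of two goods.

**Theorem 1.** *Every instance with nonnegative additive valuations has a complete $0.785$-EFR allocation. For rational valuations, one can be computed in time polynomial in the input length.*

**The obstacle at $\sqrt3-1$.** Call an unallocated good *critical* for $i$ if it is worth more than $(1/\alpha-1)v_i(A_i)$ to her. The standard method builds an $\alpha$-EFR allocation without critical goods and completes it by envy-cycle elimination [7].

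If $\alpha>\sqrt3-1$, there is a $\delta$ with $1/\alpha-1<\delta<\alpha/2$. Take two agents who both value one good at $1$. Each also has a private good, worth $\delta$ to her and $0$ to the other. If the first agent holds the common good, her private good is critical, yet she cannot take it. It must go to an agent who does not value it. With many agents, many such goods may have to share a few bundles.

**Outline and credit.** Section 3 proves a completion lemma that handles such goods. An agent with a critical good agrees to move to a somewhat worse bundle, provided that her critical good is allocated in the same step. Sections 4 and 5 construct an allocation to which the lemma applies.

The scaled valuations and prices below descend from the envy-ranks of [1]. The bidding rule is that of a reverse auction [8], applied to small sets of unallocated goods in the spirit of [9]. An earlier version of [4], proving $0.6477$-EFX, also bounds the two best unallocated goods, leaves one exceptional good per agent, and lets utilities decrease during completion. Our completion procedure is different: it never returns goods to the pool, and it places several critical goods in one rotation. The other new ingredient is the auction with anchored agents.

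## 2. Notation

Multiplying an agent's valuation by a positive constant does not affect EFR. We write $w_i$ for a scaled valuation, $u_i=w_i(A_i)$ for the current utility, and $X+g$ for $X\cup\{g\}$. The *pool* is the set of unallocated goods.

For $\beta>1$, put
$$\gamma=\beta-1,\qquad C_k=\frac{\beta k}{k-1}\quad(k\ge2).$$
A set $X$ is *$s$-safe for $i$* if $|X|\le1$ or $w_i(X)\le C_{|X|}\,s$. An allocation is $(1/\beta)$-EFR exactly when every bundle is $u_i$-safe for every agent $i$. We use three immediate facts:

- Safety is preserved when $s$ increases.
- Subsets of an $s$-safe set are $s$-safe.
- If $w_i(X)\le\beta s$, then $X$ is $s$-safe for $i$.

## 3. A completion lemma

In this section $\beta>1$ is arbitrary. A *state* consists of an allocation with pool $P$ and, for each agent $i$, a threshold $t_i\ge0$ and one of the labels *ordinary*, *fine* or *waiting*.

Ordinary and fine agents have $t_i=u_i$. A waiting agent has $t_i<u_i$ and a *designated good* $g_i\in P$. Different agents may designate the same good.

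A bundle $X$ is *receptive* if, for every $g\in P$ and every non-ordinary agent $i$, the set $X+g$ is

- $u_i$-safe for $i$, if $i$ is waiting and $g=g_i$;
- $t_i$-safe for $i$, otherwise.

A state is *valid* if the following hold.

- **(V1)** Every bundle is $t_i$-safe for every agent $i$.
- **(V2)** If $i$ is ordinary, then $w_i(g)\le\gamma t_i$ for all $g\in P$.
- **(V3)** If $i$ is not ordinary, $S\subseteq P$ and $|S|\le2$, then
$$
t_i+w_i(S)\le\begin{cases}\beta u_i&\text{if $i$ is waiting and }g_i\in S,\\ \beta t_i&\text{otherwise.}\end{cases}
$$
- **(V4)** The bundles of ordinary and waiting agents are receptive.

**Lemma 2.** *From a valid state, a complete $(1/\beta)$-EFR allocation can be computed in polynomial time.*

*Proof.* While $P\ne\emptyset$, we perform one of the two steps below. Both have the following properties:

- No good enters the pool.
- Every agent's new utility is at least her old threshold.
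- A waiting agent whose designated good stays in the pool keeps her bundle unchanged.

After the step, each waiting agent whose designated good has left the pool becomes fine. Then every non-waiting agent resets $t_i$ to her current utility.

Thresholds therefore never decrease, and (V2) and (V3) persist. An unchanged bundle remains safe, and it remains receptive if it was receptive. So it suffices to check (V1) for enlarged bundles, and (V4) for bundles that are enlarged or change hands.

Below, $t_i$, $u_i$ and the labels refer to the state before the step. Say that $i$ *wants* $X$ if $w_i(X)>t_i$. A waiting agent wants her own bundle.

**Step A: some bundle $X$ is wanted by nobody.** Its owner is not waiting. Add any $h\in P$ to $X$.

For ordinary $i$, (V2) gives $w_i(X+h)\le\beta t_i$. For non-ordinary $i$, combine $w_i(X)\le t_i$ with (V3). Taking $S=\{h\}$ gives (V1) for $X+h$. Taking $S=\{h,g\}$ for each remaining good $g$ shows that $X+h$ is receptive. In both cases we use that an agent who designated $h$ has new threshold $u_i$.

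**Step B: every bundle is wanted by somebody.** Call a bundle *open* if it is receptive and no ordinary agent wants it. Form a directed multigraph on the agents, loops allowed, with three types of arcs $i\to k$:

- **(a)** $i$ is ordinary, $i$ wants $A_k$, and $A_k$ is receptive.
- **(b)** $i$ is not ordinary, $i$ wants $A_k$, and $A_k$ is either open or not receptive.
- **(c)** $i$ is waiting, $i$ wants $A_k+g_i$, and $A_k$ is open. This arc *uses* the good $g_i$.

Every vertex $k$ has an incoming arc of type (a) or (b). This is clear if $A_k$ is receptive. If $A_k$ is not receptive, some non-ordinary agent wants it, since otherwise (V3) would make it receptive.

Call a simple directed cycle *admissible* if no good is used by two of its arcs. There is a cycle of arcs of types (a) and (b), and it is admissible.

*Placing the designated goods.* Fix an admissible cycle. For a waiting agent $j$ on it, let $T(j)$ be the first receptive bundle met when following the cycle forward from the successor of $j$. It exists because $A_j$ is receptive.

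The agents strictly between $j$ and the owner of $T(j)$ hold non-receptive bundles, so they are fine by (V4). This has two consequences. First, the arc entering the owner of $T(j)$ comes from a non-ordinary agent, so $T(j)$ is open. Second, distinct waiting agents $j$ have distinct bundles $T(j)$.

For each good $g$ designated by some waiting agent on the cycle, choose one such agent $j$. If an arc of the cycle uses $g$, choose its tail. Call $T(j)$ the *target* of $g$. Distinct goods have distinct targets. If an arc of the cycle uses $g$, it enters the owner of the target of $g$.

*Shortening the cycle.* Let $i$ be a waiting agent on the cycle, and let $A_k$ be the target of $g_i$. Suppose that $i$ wants $A_k+g_i$ and that $k$ is not the successor of $i$. Replace the cycle by its segment from $k$ to $i$, followed by the type (c) arc $i\to k$. If $k=i$, the new cycle is a loop.

The new cycle is shorter. It is admissible, because any old arc using $g_i$ entered $k$ and has been dropped. Recompute the targets and repeat. After fewer than $n$ repetitions we have:

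$(\ast)$ *If $i$ is a waiting agent on the cycle and $A_k$ is the target of $g_i$, then either $k$ is the successor of $i$, or $w_i(A_k+g_i)\le t_i$.*

*The rotation.* Add each good designated on the cycle to its target. Then give every agent on the cycle the bundle of her successor. Each of these agents receives a bundle she wants, and every waiting agent on the cycle becomes fine.

Ordinary agents on the cycle receive receptive bundles that are not open, and hence not enlarged. This proves (V4).

For (V1), consider an enlarged bundle $X+g$ and an agent $i$. Recall that $X$ is open.

- If $i$ is ordinary, she does not want $X$, so $w_i(X+g)\le\beta t_i$.
- If $i$ is not ordinary and did not designate $g$, then $X+g$ is $t_i$-safe by receptiveness.
- If $i$ designated $g$ and is off the cycle, then $X+g$ is $u_i$-safe by receptiveness, and her new threshold is $u_i$.
- If $i$ designated $g$ and is on the cycle, then by $(\ast)$ she either receives $X+g$ or values it at most $t_i$.

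So the new state is valid.

**Termination.** A step that allocates no good is a rotation without waiting agents. It keeps the collection of bundles fixed, and each agent on the cycle moves to a strictly better bundle. At most $n^2$ such steps occur in a row. Hence the pool is empty after $O(mn^2)$ steps. Then (V1) and $t_i\le u_i$ give the result. ∎

## 4. The auction

From now on fix
$$
\beta=1.2738,\quad \gamma=0.2738,\quad \kappa=0.9999,\quad \Lambda=1.239,\quad \Theta=1.376 .
$$
Then $1/\beta>0.785$ and
$$
C_2=2.5476,\qquad C_3=1.9107,\qquad C_4=1.6984,\qquad C_5=1.59225 .
$$
The constants $\Lambda$ and $\Theta$ satisfy
$$
\Lambda<\frac{0.9}{1-\gamma},\qquad \Theta<\frac{\kappa}{1-\gamma}. \tag{1}
$$

We may assume $m>n$, since otherwise each good can go to a different agent.

We may also assume that all values are positive. For existence, add $\varepsilon>0$ to every value and let $\varepsilon\to0$; one of the finitely many allocations works along a subsequence.

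For the algorithm, scale the values to integers and replace $v_i(g)$ by $10^4m^2v_i(g)+1$. An inequality $(k-1)v_i(A_j)\le\beta k\,v_i(A_i)$ with $k=|A_j|$ that fails for the integer values fails by at least $1/5000$. After the replacement it fails by at least $2m^2-\beta m^2>0$. So a $(1/\beta)$-EFR allocation for the new values is also one for the old values.

The auction maintains scaled valuations $w_i$ and disjoint *bases* $B_i$. Write $r_i=w_i(B_i)$. The *price* of a set $Z$ is $p(Z)=\max_i w_i(Z)$. A good is *cheap* if its price is at most $1$, and *free* if it lies in no base.

Each agent with a nonempty base has one of three types: *single*, *double* or *anchored*. Double agents have bases of two goods, and the others have bases of one good.

A *reserve* assigns distinct cheap free goods $x_i$ to the anchored agents so that
$$r_i+w_i(x_i)\ge\Lambda\qquad\text{for every anchored } i.$$
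A set of free goods is *available* if it is disjoint from some reserve. Availability can be tested by bipartite matching.

A *bid* on a set $Z$ of one or two free goods works as follows. An agent $i$ with $w_i(Z)=p(Z)$ replaces her base by $Z$, and her old goods become free. She becomes single or double according to $|Z|$. Her valuation $w_i$ is then multiplied by $\kappa$.

Start with empty bases, and scale so that $w_i(g)>1$ for all $i,g$. Repeatedly apply the first applicable rule, until none applies.

1. If a free good $g$ is not cheap, make a bid on $\{g\}$.
2. If a double agent $i$ has $r_i\ge1.8$, she keeps only her better good and becomes anchored.
3. If a double agent values an available good $g$ at least $0.9$, she replaces her base by $\{g\}$ and becomes anchored.
4. If an available pair $Z$ has $p(Z)>1$, make a bid on $Z$.

**Lemma 3.** *The auction ends in polynomial time with all bases nonempty. At the end:*

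- **(A1)** *If $i$ is single or double, then $r_i\ge\kappa$ and $p(B_i)\le r_i/\kappa$. If $i$ is anchored, then $0.9\le r_i\le p(B_i)\le1$.*
- **(A2)** *All free goods are cheap, and a reserve exists. Every available set of at most two goods has price at most $1$.*
- **(A3)** *A double agent $i$ has $r_i<1.8$ and values every available good below $0.9$.*

*Proof.* As long as some base is empty, there is a free good, and no good is cheap. So Rule 1 is applied until all bases are nonempty, and they stay nonempty.

Prices never increase, and $w_i$ changes only when $i$ bids. Immediately after her bid, $r_i\ge\kappa\max\{1,p(B_i)\}$. This remains true while she keeps that base. Rules 2–4 are used only when all free goods are cheap, so the goods in double and anchored bases are cheap. An agent who becomes anchored has $r_i\ge0.9$. This proves (A1).

We check that a reserve always exists. An anchored agent who bids simply drops out of the reserve.

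- Rule 1 takes a good that is not cheap, and hence lies in no reserve.
- Rules 3 and 4 take an available set, so a reserve for the previously anchored agents survives.
- The newly anchored agent in Rule 2 can be assigned the good she released, since $1.8\ge\Lambda$.
- The newly anchored agent in Rule 3 can be assigned the better of the two goods she released, since $0.9+\kappa/2\ge\Lambda$.

Agent $i$ can bid only while $w_i(M)>1$, and each of her bids multiplies $w_i$ by $\kappa$. So her number of bids is logarithmic in the initial value of $w_i(M)$. Rules 2 and 3 are applied at most once in total per bid on a pair. Thus the number of steps and the bit lengths are polynomial.

The remaining assertions hold because no rule applies at the end. ∎

## 5. Extending the bases

The valuations $w_i$, the bases and the types are now fixed. Add $n+1$ free *dummy* goods, worth zero to everyone, so that the goods never run out in this section. No reserve contains a dummy, because anchored agents have $r_i\le1<\Lambda$. Hence (A1)–(A3) remain true.

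Call agent $i$

- *low* if $r_i<\Theta$;
- *middle* if $\Theta\le r_i\le2.54$;
- *high* if $r_i>2.54$.

All anchored agents are low, and all high agents are single. Low and middle agents are called *active*. Every agent keeps her base, and the active agents receive further goods in three rounds.

**Round 1.** Order the low agents: first the singles, then the anchored agents, then the doubles by nondecreasing $r_i$. Consider all assignments of distinct free goods $x_i$ to the low agents in which the goods of the anchored agents form a reserve. Choose one that lexicographically maximizes the vector
$$\big(\min\{r_i+w_i(x_i),\ \Theta\}\big)_{i\text{ low}}.$$
Then, while some low agent strictly prefers an unassigned free good to $x_i$, let her exchange $x_i$ for it. The assignment remains feasible and optimal.

This round takes polynomial time. Fix the coordinates one at a time, testing each candidate value by bipartite matching. Afterwards each agent makes at most $m$ exchanges.

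**Round 2.** The middle agents, in nondecreasing order of $r_i$, each take a favourite remaining good $x_i$.

For every active agent put
$$f_i=w_i(x_i),\qquad s_i=r_i+f_i .$$

**Round 3.** Each active agent $i$ in turn considers a favourite remaining good $z_i$. She takes it if $w_i(z_i)>\gamma s_i$.

Let $A$ be the resulting allocation and $P$ its pool. No dummy is taken in Round 3, so $P\neq\emptyset$.

**Lemma 4.** *For every active agent $i$, every bundle of $A$ is $u_i$-safe for $i$, and $w_i(g)\le\gamma u_i$ for all $g\in P$.*

*Proof.* We first record five facts.

**(F1)** Let $D$ consist of all free goods other than the goods $x_j$ of anchored agents. Then $D$ is available, so any two goods of $D$ have total value at most $1$ to every agent. The set $D$ contains $P$, all goods taken in Round 3, and $x_j$ for every non-anchored active $j$.

**(F2)** An active agent $i$ values each good remaining after Round 2 at most $f_i$. The same bound holds for the good $x_j$ of a middle agent $j$, if $i$ is low or picked before $j$.

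**(F3)** Every active agent $i$ has $s_i\ge\kappa$ and $f_i\le s_i-0.9$. Moreover,
$$b+f_i\le \frac b\kappa\,s_i\qquad\text{for all }b\ge1.5. \tag{2}$$
For non-anchored $i$, these follow from $r_i\ge\kappa$. For anchored $i$ we have $r_i\ge0.9$ and $s_i\ge\Lambda$. Since $b-0.9\le(b-1)\Lambda$, we get $b+f_i\le s_i+b-0.9\le bs_i$.

**(F4)** Suppose $j$ takes $z_j$ in Round 3, and put $y=w_j(z_j)$. By (F2), $y>\gamma(r_j+y)$, so $r_j+y>r_j/(1-\gamma)$.

- If $j$ is anchored, (1) gives $r_j+y>\Lambda$. So $z_j$ can replace $x_j$ in the reserve, and $x_j$ is available.
- If $j$ is not anchored, (1) gives $r_j+y>\Theta$. Also $y\le1/2$ by (F1) and (F2). Hence $r_j<(1-\gamma)/(2\gamma)<1.3262$. In particular $j$ is low and $p(B_j)<1.327$.

**(F5)** Let $i\ne j$ be low agents with $s_i<\Theta$. Then $w_i(x_j)\le f_i$ in each of these situations:

- (i) $j$ is double and follows $i$ in the order of Round 1.
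- (ii) $j$ is not anchored and takes $z_j$.
- (iii) $j$ is anchored and takes $z_j$, and $i$ is single.

Suppose otherwise, and modify the assignment of Round 1. Give $x_j$ to $i$. Give $j$ the good $x_i$ in (i), and the good $z_j$ in (ii) and (iii). By (F4), the goods of the anchored agents still form a reserve. The coordinate of $i$ strictly increases. In (ii) the coordinate of $j$ does not decrease, by (F4). In (i) and (iii), $j$ follows $i$. Each case contradicts lexicographic optimality.

*The pool.* If $i$ takes nothing in Round 3, the bound on pool goods is immediate. Otherwise let $g\in P$ and $y=w_i(g)$. Then $y\le w_i(z_i)\le f_i$, and $y\le1/2$ by (F1). Therefore
$$\gamma u_i\ge\gamma(0.9+2y)\ge3.8\,\gamma y\ge y .$$

*Safety.* Fix an active agent $i$ and an agent $j\neq i$. We show that $A_j$ is $s_i$-safe for $i$, which suffices because $s_i\le u_i$. High agents hold one good, so assume $j$ is active. We will use that $s_i<\Theta$ implies that $i$ is low, and that $1/\kappa+1/\Theta<1.73<C_3$.

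**Case 1: $j$ is middle.** By (F4), $A_j=B_j+x_j$. Put $b=2.541$ if $j$ is single, and $b=1.801$ if $j$ is double. Then $p(B_j)\le b$ and $b/\kappa<C_{|A_j|}$.

If $i$ is low or picked before $j$, then $w_i(A_j)\le b+f_i$ by (F2), and (2) applies. Otherwise $s_i\ge r_i\ge r_j\ge\Theta$, so
$$w_i(A_j)\le r_j/\kappa+1<1.73\,s_i .$$
This suffices because $|A_j|\le3$.

**Case 2: $j$ is low and takes nothing in Round 3.** If $|B_j|=1$, then
$$w_i(A_j)\le\Theta/\kappa+1<2.38<C_2s_i .$$
Now let $j$ be double, so that $|A_j|=3$.

- If $s_i\ge\Theta$, then $w_i(A_j)\le\Theta/\kappa+1<1.73\,s_i$.
- If $s_i<\Theta$ and $i$ precedes $j$, then (F5)(i) and (2) give $w_i(A_j)\le1.5+f_i<C_3s_i$.
- If $s_i<\Theta$ and $i$ follows $j$, then $i$ is double and $r_i\ge r_j$. The good $x_j$ is available by (F1). So (A3) gives $w_i(A_j)\le r_i/\kappa+0.9\le1.9\,r_i/\kappa<C_3s_i$.

**Case 3: $j$ is not anchored and takes $z_j$.** Here $|A_j|\le4$, and $p(B_j)<1.327$ by (F4).

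If $s_i\ge\Theta$, then (F1) gives
$$w_i(A_j)<2.327<C_4\Theta\le C_4s_i .$$
If $s_i<\Theta$, then (F5)(ii), (F2) and (F3) give
$$w_i(A_j)\le1.327+2f_i\le2s_i-0.473<1.66\,s_i<C_4s_i .$$

**Case 4: $j$ is anchored and takes $z_j$.** Here $|A_j|=3$, and (A1) and (F2) give
$$w_i(A_j)\le1+w_i(x_j)+f_i .$$
If $s_i\ge\Lambda$, this is at most $2+f_i\le s_i+1.1<1.89\,s_i<C_3s_i$.

If $s_i<\Lambda$, then $i$ is low and not anchored. We claim that $w_i(x_j)<0.9$. For double $i$, this follows from (A3), since $x_j$ is available by (F4). For single $i$, (F5)(iii) gives $w_i(x_j)\le f_i<\Lambda-\kappa<0.9$. Hence, by (2),
$$w_i(A_j)\le1.9+f_i\le1.9\,s_i/\kappa<C_3s_i .$$
This covers all cases. ∎

## 6. Proof of Theorem 1

We turn the allocation $A$ of Section 5 into a valid state. Active agents are ordinary. A high agent $i$ has $u_i=r_i>2.54$ and is labelled as follows.

- If $r_i\ge4$, she is fine.
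- If $r_i<4$ and $w_i(g)\le\gamma r_i$ for all $g\in P$, she is ordinary.
- Otherwise she is waiting. She designates a favourite good $g_i\in P$, and her threshold is $t_i=\beta r_i-1$.

For a waiting agent, $\gamma r_i<w_i(g_i)\le1$, so $t_i<u_i$ as required. Every high agent has
$$t_i\ge2.54\,\beta-1>2.235. \tag{3}$$

**(V2).** This holds by Lemma 4 for active agents, and by definition for ordinary high agents.

**(V3).** Let $S\subseteq P$ with $|S|\le2$. By (F1), $w_i(S)\le1$ for all $i$. If $i$ is fine, then $w_i(S)\le1<4\gamma\le\gamma t_i$.

If $i$ is waiting, then $t_i+w_i(S)\le\beta r_i=\beta u_i$. Moreover, by (F1), each pool good other than $g_i$ is worth at most $1-w_i(g_i)<1-\gamma r_i$ to her. So if $g_i\notin S$, then
$$
w_i(S)\le2(1-\gamma r_i)\le\gamma(\beta r_i-1)=\gamma t_i .
$$
The second inequality is equivalent to $\gamma(2+\beta)r_i\ge2+\gamma$. It holds because
$$0.2738\cdot3.2738\cdot2.54>2.276>2.2738 .$$

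**(V1) and (V4).** For active agents, (V1) is part of Lemma 4. Now let $i$ be high, let $j$ be any agent who is not fine, and let $g\in P$. We show that $A_j+g$ is $t_i$-safe for $i$.

If $j$ is high, then $|A_j+g|=2$, and by (3),
$$w_i(A_j+g)\le4/\kappa+1<5.01<C_2t_i .$$

If $j$ is active, then $|A_j+g|\le5$. By (A1), (A2), (F1) and (F4), the value $w_i(A_j+g)$ is at most

- $2.541+1$, if $j$ is not anchored and takes nothing in Round 3;
- $1.327+1+1$, if $j$ is not anchored and takes $z_j$;
- $1+1+1$, if $j$ is anchored.

In all three cases, $w_i(A_j+g)\le3.541<2.235\,C_5<C_5t_i$.

All non-ordinary agents are high, so this proves (V4). Since $P\neq\emptyset$ and subsets of safe sets are safe, it also shows that $A_j$ is $t_i$-safe for every high $i$. The bundles of fine agents contain one good each and are always safe. This proves (V1).

The state is therefore valid, and Lemma 2 gives a complete $(1/\beta)$-EFR allocation. Deleting the dummy goods changes no utility and preserves safety. Every stage runs in polynomial time, and $1/\beta>0.785$. ∎

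Whether exact EFR allocations always exist remains open.
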